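\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks]{hyperref}

\renewcommand*{\i}{\mathbf{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\dvg}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Stable Gabor Phase Retrieval without Counting Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a signal $f$ from the modulus of its Gabor transform
$$V_\varphi f(x,y)=\int_\R f(t)e^{-\pi(t-x)^2}e^{-2\pi\i yt}\,dt.$$
A theorem of Grohs and Rathmair bounds the local stability constant of this problem in terms of the Cheeger constant of the weight $|V_\varphi f|^p$. We give a short, self-contained proof of their theorem for the full range of exponents, with a constant independent of $f$.

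The earlier proofs spend most of their effort on the zeros of $V_\varphi f$. Here stereographic projection turns the quotient of two Gabor transforms into a smooth bounded function, and the logarithmic derivative of $|V_\varphi f|$ is controlled by one integration by parts and the Sobolev inequality. No zeros are counted and no representation formula for entire functions is used.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In \emph{Gabor phase retrieval} one observes $|V_\varphi f|$ and wants to recover $f$, necessarily up to a factor $e^{\i\alpha}$. The solution is unique, but as for any frame in infinite dimensions the recovery is not uniformly stable \cite{AG,CCD}. The typical obstruction is a signal whose spectrogram has two well separated parts, since the relative phase of these parts leaves almost no trace in the data.

Grohs and Rathmair \cite{GR19} showed that, in suitable norms, there is no other obstruction: the stability constant at $f$ is at most a multiple of $1+h^{-1}$, where the Cheeger constant $h$ measures the cost of cutting the spectrogram in two.

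\subsection{Where Does the Difficulty Lie?}
The idea, which goes back to \cite{ADGY}, is to apply a Poincar\'e inequality to the meromorphic quotient $Q=V_\varphi g/V_\varphi f$ and to use that $|Q'|$ is determined by $|Q|$. The zeros of $V_\varphi f$ interfere in two ways.
\begin{enumerate}
\item[(i)] They are poles of $Q$. For this reason \cite[Appendix B]{GR19} extends the coarea formula and develops Cheeger's inequality for meromorphic functions.
\item[(ii)] They are singularities of $\nabla\log|V_\varphi f|$, which enters through the quotient rule and must be bounded uniformly in $f$. In \cite{GR19} this is done with Hadamard's factorization theorem, a count of the zeros by Jensen's formula, and two dyadic decompositions.
\end{enumerate}
The simplest previous proof that we know is in the sequel \cite{GR22}. It dispenses with the sampling and analytic Poincar\'e constants of \cite{GR19}, but both difficulties remain. For (i) it refers back to \cite{GR19}. For (ii) it counts the zeros, differentiates the Poisson--Jensen formula, estimates the resulting terms on balls, and then passes to a weighted norm.

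\subsection{This Paper}
We avoid both pieces of machinery by changing the functions that are estimated.
\begin{enumerate}
\item[(i)] In place of $Q$ we use $2Q/(1+|Q|^2)$. This function is smooth and bounded on the whole plane, so the textbook form of Cheeger's inequality applies. The error made is pointwise at most twice the measurement error.
\item[(ii)] In place of $\log|V_\varphi f|$ we use the cube root of $1+\log(\|V_\varphi f\|_\infty/|V_\varphi f|)$. One integration by parts bounds its weighted Dirichlet integral by an absolute constant. Cubing then gives the required estimate on the whole plane at once, with exactly the weight and the exponents of \cite{GR19}.
\end{enumerate}

\section{Summary of the Main Result}

\subsection{The Stability Theorem}
Let $\varphi(t)=e^{-\pi t^2}$. For a tempered distribution $f$, the integral defining $V_\varphi f$ is read as a duality pairing. The modulation space $M^{p,p}(\R)$ consists of those $f$ for which $\|f\|_{M^{p,p}(\R)}:=\|V_\varphi f\|_{L^p(\R^2)}$ is finite, and
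$$d_{M^{p,p}(\R)}(f,g):=\inf_{\alpha\in\R}\|f-e^{\i\alpha}g\|_{M^{p,p}(\R)}.$$
The following notions are those of \cite{GR19}.

\begin{definition}
Let $D\subset\R^2$ be a domain. The measurement norm is
$$\|u\|_{\mathcal D^{1,6}_{p,q}(D)}:=\|u\|_{L^p(D)}+\|u\|_{L^q(D)}+\|\nabla u\|_{L^p(D)}+\|(|x|+|y|)^6u\|_{L^q(D)}.$$
A function is \emph{centered} if its modulus attains its maximum over $\R^2$ at the origin.
\end{definition}

\begin{definition}\label{def:cheeger}
Let $0\ne f\in M^{p,p}(\R)$. A nonempty open set $C\subset D$ is \emph{admissible} if $\partial C\cap D$ is a smooth one-dimensional manifold and $\int_C|V_\varphi f|^p\le\frac12\int_D|V_\varphi f|^p$. With $\ell$ denoting arc length, the \emph{$p$-Cheeger constant} is
$$h_{p,D}(f):=\inf_{C\text{ admissible}}\frac{\int_{\partial C\cap D}|V_\varphi f|^p\,d\ell}{\int_C|V_\varphi f|^p},\qquad h_p(f):=h_{p,\R^2}(f).$$
\end{definition}

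\begin{theorem}\label{thm:main}
Let $p\in[1,2)$ and $q\in(2p/(2-p),\infty]$. There is a constant $c$, depending only on $p$ and $q$, with the following property. If $f,g\in M^{p,p}(\R)$, $f\neq0$, and $V_\varphi f$ is centered, then for every domain $D\subset\R^2$
$$\inf_{\alpha\in\R}\|V_\varphi f-e^{\i\alpha}V_\varphi g\|_{L^p(D)}\le c\,\big(1+h_{p,D}(f)^{-1}\big)\,\big\||V_\varphi f|-|V_\varphi g|\big\|_{\mathcal D^{1,6}_{p,q}(D)}.$$
\end{theorem}

The estimate is void if $h_{p,D}(f)=0$, so we assume $h_{p,D}(f)>0$ throughout. For $D=\R^2$ the left hand side is $d_{M^{p,p}(\R)}(f,g)$, and we obtain the main theorem of Grohs and Rathmair \cite[Theorem 2.9]{GR19}. There $c$ may also depend on $\|f\|_{M^{p,p}}/\|f\|_{M^{\infty,\infty}}$. The removal of this dependence is already in \cite{GR22}.

\subsection{Relation to Earlier Work}
What we claim is a simpler proof, and several of its ingredients are borrowed. The use of $|Q'|=|\nabla|Q||$ comes from \cite{ADGY}, and its combination with Cheeger's inequality from \cite{GR19}. The way in which we normalize the phase factor in Proposition \ref{prop:first} is taken from \cite[Theorem 2.3]{GR22}. Lemma \ref{lem:cheeger} is classical \cite{Ch,BH}. Estimating the gradient of a positive superharmonic function through the energy of a fractional power is a known technique in elliptic equations, due to Moser \cite{Mo} and Lindqvist \cite{Li}. Lemma \ref{lem:energy} is a global weighted instance of it. To our knowledge, neither this technique nor the bounded quotient has been used for Theorem \ref{thm:main} before.

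Other stability results for this problem, such as \cite{GRL2,Ra,FG,APTW,BDPRT}, concern different norms, different measures of connectivity, or special signals.

\subsection{Architecture of the Proof}
Section \ref{sec:first} proves the theorem up to one term which contains $\nabla\log|V_\varphi f|$. Section \ref{sec:log} bounds this logarithmic derivative, and H\"older's inequality finishes the proof in Section \ref{sec:together}. Appendix \ref{app:cheeger} contains the few lines needed for Cheeger's inequality. Section \ref{sec:compl} records two by-products which the proof does not use.

Beyond calculus and elementary function theory we rely on three textbook facts.
\begin{itemize}
\item \emph{Sard's theorem:} for smooth $\psi:\R^2\to\R$, almost every $t\in\R$ is a regular value.
\item \emph{The coarea formula:} for such $\psi$ and Borel $k\ge0$, $\int k|\nabla\psi|=\int_\R\int_{\{\psi=t\}}k\,d\ell\,dt$.
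\item \emph{The Sobolev inequality:} $\|Y\|_{L^s(\R^2)}\le K_s(\|Y\|_{L^2(\R^2)}+\|\nabla Y\|_{L^2(\R^2)})$ for $Y\in H^1(\R^2)$ and $2\le s<\infty$.
\end{itemize}

\subsection{Notation}
We identify $(x,y)$ with $z=x-\i y$ and put
$$F:=V_\varphi f,\quad G:=V_\varphi g,\quad a:=|F|,\quad b:=|G|,\quad u:=b-a,\quad \rho(z):=\frac1{1+|z|^2}.$$
Integrals and norms $\|\cdot\|_s$ with no domain indicated are taken over $\R^2$.

Expanding the square in the exponent shows that $F=e^{-\pi x^2}E_f(z)$, where $E_f(z)$ is the value of $f$ on the test function $t\mapsto e^{-\pi t^2+2\pi tz}$. The power series in $z$ of this test function converges in the Schwartz space, so $E_f$ is entire. Hence $Q:=G/F$ is meromorphic, the zeros of $a$ are isolated, $a^2$ is smooth, and
\begin{equation}\label{eq:laplace}
\Delta\log a=-2\pi\quad\text{wherever }a\ne0.
\end{equation}
The function $u$ is locally Lipschitz, so its weak gradient is its pointwise gradient almost everywhere.

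\section{A First Stability Estimate}\label{sec:first}

\begin{proposition}\label{prop:first}
Let $1\le p<\infty$, $f,g\in M^{p,p}(\R)$, $f\ne0$, and $h:=h_{p,D}(f)$. Then
$$\inf_{\alpha\in\R}\|G-e^{\i\alpha}F\|_{L^p(D)}\le5\|u\|_{L^p(D)}+\frac{8p}h\,\|\nabla u-u\nabla\log a\|_{L^p(D)}.$$
\end{proposition}

\begin{proof}
{\it Step 1 (A bounded quotient).} Let
$$T:=\frac{2Q}{1+|Q|^2}.$$
This expression does not change when $Q$ is replaced by $1/\overline Q$, so it is smooth across the poles of $Q$. Thus $T\in C^\infty(\R^2)$ and $|T|\le1$. Where $a\ne0$ we have $TF=2a^2G/(a^2+b^2)$, and therefore
\begin{equation}\label{eq:close}
|G-TF|=\frac{b(a+b)}{a^2+b^2}\,|u|\le2|u|.
\end{equation}

{\it Step 2 (Its gradient).} Let $\psi$ be $\re T$ or $\im T$. We have $dT=2(dQ-Q^2d\overline Q)/(1+|Q|^2)^2$, and the Cauchy--Riemann equations give $|Q'|=|\nabla|Q||$ almost everywhere. Hence, almost everywhere,
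\begin{equation}\label{eq:grad}
a|\nabla\psi|\le\frac{2a\,|\nabla|Q||}{1+|Q|^2}\le2a\Big|\nabla\frac ba\Big|=2\,|\nabla u-u\nabla\log a|.
\end{equation}

{\it Step 3 (The phase factor).} Apply Cheeger's inequality, Lemma \ref{lem:cheeger}, to $\re T$ and to $\im T$. By \eqref{eq:grad} we obtain $m\in\C$ with
\begin{equation}\label{eq:m}
\|TF-mF\|_{L^p(D)}\le\frac{4p}h\,\|\nabla u-u\nabla\log a\|_{L^p(D)}.
\end{equation}
Write $m=|m|e^{\i\alpha}$. Then $|mF-e^{\i\alpha}F|=\big||mF|-a\big|\le|mF-G|+|u|$, and with \eqref{eq:close} we get
$$|G-e^{\i\alpha}F|\le2|G-mF|+|u|\le2|TF-mF|+5|u|.$$
Take $L^p(D)$ norms and use \eqref{eq:m}.
\end{proof}

\section{The Logarithmic Derivative and the Main Theorem}

\subsection{An Energy Estimate}\label{sec:log}
The next lemma involves no complex analysis.

\begin{lemma}\label{lem:energy}
For $1\le r<2$ there is a constant $C_r$ such that every bounded $w\in C^\infty(\R^2)$ with $w\ge w(0)=1$ and $\Delta w\le2\pi$ satisfies
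$$\|\rho^3\nabla w\|_r\le C_r.$$
\end{lemma}

\begin{proof}
Put $v:=w^{1/3}\ge1$.

{\it Step 1 (Size of $v$).} Since $w-\frac\pi2|z|^2$ is superharmonic, the mean of $w$ over the circle $|z|=R$ is at most $1+\frac\pi2R^2\le2(1+R^2)$. By concavity, the mean of $v^2=w^{2/3}$ is at most $2(1+R^2)^{2/3}$. So
$$\int\rho^2v^2\le2\int\rho^{4/3}=6\pi.$$

{\it Step 2 (Energy of $v$).} From $\Delta w=3v^2\Delta v+6v|\nabla v|^2$ we get
$$|\nabla v|^2+\tfrac12\Delta(v^2)=\frac{\Delta w}{3v}\le3v^2.$$
Multiply by $\rho^2$ and integrate by parts. As $\Delta(\rho^2)=(16|z|^2-8)\rho^4\ge-8\rho^2$, this gives
$$\int\rho^2|\nabla v|^2\le3\int\rho^2v^2-\frac12\int v^2\Delta(\rho^2)\le7\int\rho^2v^2\le42\pi.$$
To justify the integration by parts, first use $\chi(z/R)\rho^2$ in place of $\rho^2$, where $0\le\chi\le1$ is a smooth compactly supported function equal to $1$ near $0$. Then let $R\to\infty$, using Fatou's lemma, the boundedness of $v$, and $\Delta(\chi(\cdot/R)\rho^2)\to\Delta(\rho^2)$ in $L^1$.

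{\it Step 3 (Cubing).} Since $|\nabla\rho|\le\rho$, Steps 1 and 2 bound the $H^1$ norm of $\rho v$ by an absolute constant. By the Sobolev inequality, $\|\rho v\|_s$ is bounded in terms of $r$ for $s:=4r/(2-r)\in[4,\infty)$. Finally $\rho^3\nabla w=3(\rho v)^2\,\rho\nabla v$ and $\frac1r=\frac2s+\frac12$, so H\"older's inequality yields
$$\|\rho^3\nabla w\|_r\le3\,\|\rho v\|_s^2\,\|\rho\nabla v\|_2\le C_r.\qedhere$$
\end{proof}

\begin{proposition}\label{prop:log}
If $f\neq0$ and $V_\varphi f$ is centered, then $\|\rho^3\nabla\log a\|_r\le C_r$ for $1\le r<2$.
\end{proposition}

\begin{proof}
For $\varepsilon>0$ let
$$w:=1+\frac12\log\frac{a(0)^2+\varepsilon}{a^2+\varepsilon}.$$
This function is smooth and bounded, and $w\ge w(0)=1$ because $a\le a(0)$. Where $a\ne0$, \eqref{eq:laplace} gives
$$\nabla w=-\frac{a^2}{a^2+\varepsilon}\nabla\log a,\qquad\Delta w=\frac{2\pi a^2}{a^2+\varepsilon}-\frac{2\varepsilon|\nabla a|^2}{(a^2+\varepsilon)^2}\le2\pi.$$
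By continuity $\Delta w\le2\pi$ everywhere. Apply Lemma \ref{lem:energy}, let $\varepsilon\downarrow0$, and use monotone convergence.
\end{proof}

\subsection{Combining the Estimates}\label{sec:together}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Define $r$ by $\frac1r=\frac1p-\frac1q$. The assumptions on $p$ and $q$ give $1\le r<2$. H\"older's inequality, Proposition \ref{prop:log} and the bound $\rho^{-3}\le4\big(1+(|x|+|y|)^6\big)$ show that
$$\|u\nabla\log a\|_{L^p(D)}\le C_r\|\rho^{-3}u\|_{L^q(D)}\le4C_r\big(\|u\|_{L^q(D)}+\|(|x|+|y|)^6u\|_{L^q(D)}\big).$$
Inserting this into Proposition \ref{prop:first} proves the theorem with $c=8p(1+4C_r)$.
\end{proof}

\subsection{Two By-Products}\label{sec:compl}
The proof of Theorem \ref{thm:main} does not depend on this subsection.

\begin{remark}
The exponent $6$ in the weight can be lowered by scaling. If $w$ satisfies the assumptions of Lemma \ref{lem:energy}, then so does $1+R^{-2}(w(R\,\cdot)-1)$. Hence $\|\nabla w\|_{L^r(\{|z|<R\})}\le8C_rR^{1+2/r}$. Summing over $R=2^j$, $j\geq 0$, we may replace $\rho^3$ by $(1+|z|)^{-\beta}$ for any $\beta>1+2/r$, with a constant that also depends on $\beta$. In particular Theorem \ref{thm:main} holds with the exponent $4$ that \cite{GR22} obtains for univariate signals.
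\end{remark}

The restriction $p<2$ arose because $\nabla\log a$ is not square integrable near a zero. The factor $(1+|Q|^2)^{-1}$ that we discarded in \eqref{eq:grad} gives access to $p=2$, where neither a weight nor centering is needed. An estimate in the same norms was obtained for a dense set of signals in \cite[Theorem 7]{APTW}.

\begin{proposition}
For nonzero $f,g\in M^{2,2}(\R)$ we have
$$d_{M^{2,2}(\R)}(f,g)\le5\|u\|_2+23\,h_2(f)^{-1}\|\nabla u\|_2.$$
\end{proposition}

\begin{proof}
We may assume $\nabla u\in L^2$. Let $S:=\sqrt{ab}\,|\nabla\log(b/a)|$. The first inequality in \eqref{eq:grad} gives
$$a|\nabla\psi|\le\frac{2a^2b}{a^2+b^2}\,|\nabla\log(b/a)|\le2S,$$
so Step 3 of Proposition \ref{prop:first} yields $d_{M^{2,2}(\R)}(f,g)\le5\|u\|_2+16\,h_2(f)^{-1}\|S\|_2$.

Away from the zeros of $ab$, \eqref{eq:laplace} reads $\Delta a=|\nabla a|^2/a-2\pi a$, and likewise for $b$. Expanding, we find
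$$S^2+2\pi u^2=|\nabla u|^2-u\Delta u=2|\nabla u|^2-\dvg(u\nabla u).$$
Integrate over a large disc from which small discs around the zeros have been removed. The field $u\nabla u$ is locally bounded, so its flux through the small circles vanishes in the limit. It is also integrable, so its flux through the large circle tends to zero along a suitable sequence of radii. Thus $\|S\|_2^2+2\pi\|u\|_2^2=2\|\nabla u\|_2^2$, a two-function version of an identity of Carlen \cite{Ca}. The claim follows since $16\sqrt2<23$.
\end{proof}

\appendix
\section{Cheeger's Inequality for Smooth Bounded Functions}\label{app:cheeger}

\begin{lemma}\label{lem:cheeger}
Let $1\le p<\infty$, $0\ne f\in M^{p,p}(\R)$, and $h:=h_{p,D}(f)>0$. For every bounded smooth $\psi:\R^2\to\R$ there is $m\in\R$ with
$$\|a(\psi-m)\|_{L^p(D)}\le\frac ph\,\|a\nabla\psi\|_{L^p(D)}.$$
\end{lemma}

\begin{proof}
Let $\mu$ be the finite measure $a^p\,dx\,dy$ on $D$. After subtracting a median $m$ from $\psi$, we may assume that $\mu(\psi>0)$ and $\mu(\psi<0)$ are both at most $\frac12\mu(D)$. By Sard's theorem, for almost every $t>0$ both $t$ and $-t$ are regular values of $\psi$. For such $t$, each of the two sets $D\cap\{\pm\psi>t\}$ is empty or admissible, and its boundary in $D$ is $D\cap\{\pm\psi=t\}$. Adding the two inequalities provided by Definition \ref{def:cheeger} gives
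$$h\,\mu(|\psi|>t)\le\int_{D\cap\{|\psi|=t\}}a^p\,d\ell.$$
Multiply by $pt^{p-1}$ and integrate over $t>0$. By the coarea formula and H\"older's inequality,
$$h\,\|\psi\|_{L^p(\mu)}^p\le p\int_D|\psi|^{p-1}|\nabla\psi|\,d\mu\le p\,\|\psi\|_{L^p(\mu)}^{p-1}\|\nabla\psi\|_{L^p(\mu)}.$$
Since $\psi$ is bounded, $\|\psi\|_{L^p(\mu)}$ is finite, and the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADGY} R. Alaifari, I. Daubechies, P. Grohs and R. Yin, \emph{Stable phase retrieval in infinite dimensions}, Found. Comput. Math. 19 (2019), 869--900.

\bibitem{AG} R. Alaifari and P. Grohs, \emph{Phase retrieval in the general setting of continuous frames for Banach spaces}, SIAM J. Math. Anal. 49 (2017), 1895--1911.

\bibitem{APTW} R. Alaifari, B. Pineau, M. A. Taylor and M. Wellershoff, \emph{Cheeger's constant for the Gabor transform and ripples}, arXiv:2512.18058.

\bibitem{BDPRT} S. Bertolini, J. de Dios Pont, B. Pineau, J. P. G. Ramos and M. A. Taylor, \emph{$L^2$-stability for STFT phase retrieval}, arXiv:2605.20527.

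\bibitem{BH} S. G. Bobkov and C. Houdr\'e, \emph{Isoperimetric constants for product probability measures}, Ann. Probab. 25 (1997), 184--205.

\bibitem{CCD} J. Cahill, P. G. Casazza and I. Daubechies, \emph{Phase retrieval in infinite-dimensional Hilbert spaces}, Trans. Amer. Math. Soc. Ser. B 3 (2016), 63--76.

\bibitem{Ca} E. A. Carlen, \emph{Some integral identities and inequalities for entire functions and their application to the coherent state transform}, J. Funct. Anal. 97 (1991), 231--249.

\bibitem{Ch} J. Cheeger, \emph{A lower bound for the smallest eigenvalue of the Laplacian}, in: Problems in Analysis, Princeton Univ. Press, 1970, 195--199.

\bibitem{FG} H. F\"uhr and M. Getter, \emph{Cheeger bounds for stable phase retrieval in reproducing kernel Hilbert spaces}, arXiv:2512.24169.

\bibitem{GR19} P. Grohs and M. Rathmair, \emph{Stable Gabor phase retrieval and spectral clustering}, Comm. Pure Appl. Math. 72 (2019), 981--1043. Numbering as in arXiv:1706.04374.

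\bibitem{GR22} P. Grohs and M. Rathmair, \emph{Stable Gabor phase retrieval for multivariate functions}, J. Eur. Math. Soc. 24 (2022), 1593--1615. Numbering as in arXiv:1903.01104.

\bibitem{GRL2} P. Grohs and M. Rathmair, \emph{$L^2$-stability analysis for Gabor phase retrieval}, arXiv:2108.06154.

\bibitem{Li} P. Lindqvist, \emph{On the definition and properties of $p$-superharmonic functions}, J. Reine Angew. Math. 365 (1986), 67--79.

\bibitem{Mo} J. Moser, \emph{On Harnack's theorem for elliptic differential equations}, Comm. Pure Appl. Math. 14 (1961), 577--591.

\bibitem{Ra} M. Rathmair, \emph{Stable STFT phase retrieval and Poincar\'e inequalities}, arXiv:2407.00398.

\end{thebibliography}

\end{document}
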